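\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SE{\mathscr{E}}
\newcommand\SR{\mathscr{R}}
\newcommand\bg{\mathbf{g}}
\newcommand\II{\mathrm{II}}
\newcommand\e{\varepsilon}
\newcommand\n{\nabla}
\newcommand\p{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Least action for Navier-Stokes diffusions]{Lagrangian Navier-Stokes diffusions on manifolds: least action, optimal time and critical regularity}
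\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Riemannian manifold, the stochastic Lagrangian flow of a smooth Navier-Stokes solution is shown to be, for short times, the unique minimizer of the action among all incompressible Brownian flows with the same end points. On the torus this holds as long as $T^2\n^2p\le\pi^2/4$, and the constant is optimal in every dimension $n\ge2$. For Leray-Hopf solutions, short time minimality holds for all $H^s$ data if and only if $s\ge n/2-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Section1}

The Lagrangian flow of a perfect incompressible fluid is a geodesic in the group of volume preserving diffeomorphisms (\cite{Arnold}). It is more than a critical point of the kinetic energy: Y. Brenier (\cite{Brenier}) proved that, in a convex Euclidean domain, it is a minimizer on $[0,T]$ as soon as the pressure satisfies $T^2\n^2p\le\pi^2$.

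For a viscous fluid one considers, after \cite{Yasue} and \cite{CC}, a Brownian flow $g_u$ whose drift is the velocity field $u$. Arnaudon and Cruzeiro (\cite{AC}, Theorem~2.2) showed, on a compact manifold, that $g_u$ is critical for the mean kinetic energy exactly when $u$ solves the Navier-Stokes equation. This was extended to Lie groups in \cite{ACC} and to weak solutions in \cite{ACF}. These results concern the first variation. Minimizers of relaxed problems are constructed in \cite{AAC} and \cite{ACLZ}, but they are not identified with $g_u$. The closest result to ours is in Section~3 of \cite{ACF}: on the torus, under Brenier's condition, the diffusion with the time-reversed drift $-u(T-t,\cdot)$ is a minimizer among incompressible semimartingales with the same Brownian part and the same end points. The variations of \cite{AC} change the martingale part and do not belong to that class.

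We prove that, on every compact manifold and for short times, $g_u$ is the unique minimizer among \emph{all} incompressible Brownian flows with the same end points, whatever their covariance (Theorem~\ref{T1}). We then determine how far this principle extends. On the torus, the best constant in the condition on the pressure is $\pi^2/4$ in every dimension, so that the guaranteed time of minimality is exactly half of Brenier's (Theorem~\ref{T2}). On every compact manifold of dimension $n$, all Leray-Hopf solutions with data in $H^{n/2-1}$ are minimizing for a short time, while for generic data in any larger space $H^s$, $s\geq 0$, none is (Theorem~\ref{T3}). In the curved case we reach the constant $\pi^2/4$ only up to a correction, and only against uniformly close competitors (Proposition~\ref{P2}); the time given by Theorem~\ref{T1} is not claimed to be optimal.

Throughout, $(M,\bg)$ is compact, connected, oriented, without boundary and of dimension $n\ge2$. We write $dx$ for its volume, $\rho_M$ for its distance and $G_V^\infty$ for the group of smooth volume preserving diffeomorphisms. The $L^2$ product and norm on $M$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The Navier-Stokes equation with viscosity $\nu>0$ is
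\begin{equation}\label{NS}
\p_tu+\n_uu=\nu\square u-\n p,\qquad \dv u=0,\qquad \square=\Delta^h+\Ric^\sharp ,
\end{equation}
where $\Delta^h=\tr\n^2$. The operator $\square$ is symmetric, and on divergence free fields it is the Laplacian of Ebin and Marsden (\cite{EM}, see also \cite{ACF}). That is, if $\Def v$ is the symmetric part of $\n v$,
\begin{equation}\label{EM}
(\square u,v)=-2(\Def u,\Def v)\quad\hbox{for all $v$, when }\dv u=0 .
\end{equation}

Fix a sequence $(B^\ell)_{\ell\ge1}$ of independent real Brownian motions. By an \emph{incompressible Brownian flow} we mean the $G_V^\infty$-valued solution (\cite{Kunita}) of a Stratonovich equation
\begin{equation}\label{SDE}
dh(t)=\sum_{\ell\ge1}\sigma_\ell(t,h(t))\circ dB_t^\ell+\sigma_0(t,h(t))\,dt,\qquad h(0)=\id ,
\end{equation}
where the $\sigma_\ell$ are deterministic divergence free vector fields, possibly zero, with $\sum_\ell\|\sigma_\ell\|_{C^k([0,T]\times M)}^2<\infty$ for all $k$. If $Dh(t)(x)$ denotes the It\^o drift of $h(t)(x)$ for the Levi-Civita connection, the action of $h$ is
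$$
S(h)=\frac12\,\EE\left[\int_0^T\!\!\int_M|Dh(t)(x)|^2\,dx\,dt\right].
$$
We denote by $g_u$ any such flow with $\sigma_0=u$ and $\sum_{\ell\ge1}\sigma_\ell\otimes\sigma_\ell=2\nu\bg^{-1}$. The divergence of the last identity is $\sum_{\ell\geq1}\n_{\sigma_\ell}\sigma_\ell=0$, so $g_u$ has drift $u$.

We regard $M$ as a submanifold of a Euclidean space through a Nash embedding $\iota=(\iota_j)$, with tangent projections $\Pi_x$ and second fundamental form $\II$. The embedding shows that $g_u$ always exists: the vector fields which correspond, through the volume form, to the closed forms $\sqrt{2\nu}\,d\iota_{j_1}\wedge\dots\wedge d\iota_{j_{n-1}}$, $j_1<\dots<j_{n-1}$, are divergence free, and $\sum\sigma_\ell\otimes\sigma_\ell=2\nu\bg^{-1}$ for them by the Cauchy-Binet formula.

\section{The least action principle}\label{Section2}

In this section $C$ denotes constants which depend only on $M$ and $\iota$. A \emph{loop} is a smooth deterministic path $(e_t)_{0\le t\le T}$ in $G_V^\infty$ with $e_0=e_T=\id$. With $\tau(e)=\Delta e-\tr\II_e(de,de)$ the tension field of $e_t$, we let
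\begin{equation}\label{Su}
S_u(e)=\frac12\int_0^T\|\p_te+de(u)+\nu\tau(e)\|^2\,dt .
\end{equation}
Processes of the form $e_t\circ g_u(t)$ are the variations used in \cite{AC} (see also \cite{CL}). Our first observation is that they exhaust the Brownian flows with the given end points.

\begin{prop}\label{P1}
Let $u$ be smooth and divergence free. The incompressible Brownian flows $h$ such that $h(T)=g_u(T)$ a.s.\ are exactly the processes $h(t)=e_t\circ g_u(t)$ where $e$ is a loop. For them $S(h)=S_u(e)$.
\end{prop}

\begin{proof}
Write $g=g_u$. If $e$ is a loop, $e_t\circ g(t)$ solves \eqref{SDE} with the divergence free fields $(e_t)_*\sigma_\ell$ and $(e_t)_*u+(\p_te_t)\circ e_t^{-1}$. By It\^o's formula its drift is $\p_te+de(u)+\nu\tau(e)$ evaluated at $g(t)(x)$. Since $g(t)$ preserves $dx$, its action is $S_u(e)$.

Conversely let $h$ have coefficients $\tilde\sigma_\ell$, with $h(T)=g(T)$. Then
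$$
e_t:=h(t)\circ g(t)^{-1}=\big(h(T)\circ h(t)^{-1}\big)^{-1}\circ\big(g(T)\circ g(t)^{-1}\big).
$$
The first expression depends on the increments of the noise before time $t$, the second on those after time $t$. So $e_t$ is independent of itself, and the continuous path $e$ is deterministic. The It\^o formulae for the inverse and the composition of flows (\cite{Kunita}) give
$$
e_t=\id+\sum_{\ell\ge1}\int_0^t\big(\tilde\sigma_\ell(e)-de(\sigma_\ell)\big)\circ dB^\ell+\int_0^t\big(\tilde\sigma_0(e)-de(u)\big)\,ds .
$$
A deterministic semimartingale has no quadratic variation, so the coefficients of the $dB^\ell$ vanish. Thus $\p_te=\tilde\sigma_0(e)-de(u)$ and $e$ is smooth.
\end{proof}

Formula \eqref{Su} makes sense for any square integrable $u$. By the same computation it gives the action of $e_t(X_t)$ for any diffusion $X$ with generator $\nu\Delta+u$ and marginals $dx$. Such diffusions are constructed in \cite{ACF} for $u\in L^2([0,T],H^1)$.

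\begin{definition}
The field $u$ is \emph{minimizing} on $[0,T]$ if $S_u(e)>S_u(\id)$ for every nonconstant loop $e$.
\end{definition}

\begin{thm}\label{T1}
There is $c>0$, depending only on $M$, with the following property. Let $(u,p)$ solve \eqref{NS} on $[0,T]$, and assume one of the following:
\begin{itemize}
\item[(A)] the solution is smooth, $\n^2p(t,\cdot)\le K(t)\bg$, and
$$\int_0^T\Big((1+\nu t)\|u\|_{C^1}+t\big(\|u\|_\infty^2+K(t)\big)\Big)\,dt\le c;$$
\item[(B)] the equation holds in the sense of distributions, and
$$\int_0^T(1+\nu t)\big(\|u\|_\infty^2+\nu\|u\|_\infty+\|p\|_\infty\big)\,dt\le c\,\nu .$$
\end{itemize}
Then for every loop $e$,
\begin{equation}\label{gap}
S_u(e)\ge S_u(\id)+\frac cT\sup_{t\le T}\int_M\rho_M^2(e_t(x),x)\,dx .
\end{equation}
Consequently a smooth divergence free field $u$ solves the Navier-Stokes equation if and only if, on every sufficiently short time interval, $g_u$ is the unique minimizer of $S$ among the incompressible Brownian flows with the same end points.
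\end{thm}

Note that (A) does not degenerate as $\nu\to0$. For $e\in G_V^\infty$ we use the notation
$$
w=e-\iota,\qquad v(x)=\Pi_xw(x),\qquad q=|w|^2+|dw|^2 .
$$
By compactness $\rho_M(e(x),x)\le C|w(x)|$, and the normal component of $w(x)$, at $x$ as well as at $e(x)$, is at most $C|w(x)|^2$. No smallness is assumed in the next lemma.

\begin{lemma}\label{L1}
For every $e\in G_V^\infty$ we have, at each point of $M$,
\begin{equation}\label{point}
|\Pi\tau(e)-\square v|+|e^*\bg-\bg-2\Def v|+|\dv v|\le Cq .
\end{equation}
Moreover, if $p$ is smooth and $\n^2p\le K\bg$, then
\begin{equation}\label{press}
(\n p,v)\ge-\frac K2\big(1+C\|w\|_\infty\big)\|w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The second derivatives of $e$ enter both $\Pi\tau(e)$ and $\square v$ through $\Pi\Delta e$. So the first two expressions in \eqref{point} are smooth functions of $(x,e(x),de_x)$, of degree at most two in $de_x$. They vanish at $e=\id$. So do their first variations in the direction of any vector field $X$, because the variations of $v$, $\tau(e)$ and $e^*\bg$ are $X$, $\square X$ and $2\Def X$. As the $1$-jet of $X$ at $x$ is arbitrary, Taylor's formula gives the bound $Cq$ where $q$ is small. Elsewhere it follows from the quadratic growth.

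Taking the trace, $2\dv v=\tr(e^*\bg-\bg)+O(q)$. Now $|e^*\bg-\bg|\le2|dw|+|dw|^2$ and $e^*\bg$ has determinant one relative to $\bg$. Hence $|\tr(e^*\bg-\bg)|\le C|dw|^2$: expand the determinant if $|dw|\le1$, and use the bound directly otherwise.

For \eqref{press}, note that $K\ge0$. Expanding $p$ at a minimum point bounds its oscillation by $CK$, and then expanding it along the geodesic directed by $-\n p$ gives $|\n p|\le CK$. Let $X$ be a shortest vector with $\exp_xX=e(x)$. Geodesics have normal acceleration, so $|X-v|\le C|w|^3$ and $|X|^2\le|w|^2+C|w|^3$. It remains to integrate $p(e(x))-p(x)\le\langle\n p,X\rangle+\frac K2|X|^2$. The left hand side has integral zero since $e$ preserves $dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $e$ be a loop and $\tau=\tau(e)$. Subtracting vectors in the ambient space, set
$$
f=\p_te+de(u)+\nu\tau-u=\p_tw+dw(u)+\nu\tau,\qquad F=\int_0^T\|f\|^2\,dt .
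$$
Then $S_u(e)-S_u(\id)=F/2+\int_0^T(u,f)\,dt$. Since $w-v$ is normal,
$$
u\cdot(\p_tw+dw(u))=\langle u,\p_tv+\n_uv\rangle-\II(u,u)\cdot(w-v).
$$
Equation \eqref{NS} tested against $v$, which vanishes at times $0$ and $T$, reads
$$
\int_0^T(u,\p_tv+\n_uv+\nu\square v)\,dt=-\int_0^T(p,\dv v)\,dt .
$$
With \eqref{point} we obtain
\begin{equation}\label{exp}
S_u(e)-S_u(\id)\ge\frac F2-\int_0^T(p,\dv v)\,dt-C\int_0^T\!\!\int_M\big(|u|^2|w|^2+\nu|u|q\big)\,dx\,dt .
\end{equation}

We now bound $w$ in terms of $F$, with the help of the Dirichlet energy
$$
\SE(t)=\frac12\|de_t\|^2-\frac12\|d\iota\|^2=\frac12\|dw\|^2-(\Delta\iota,w).
$$
It vanishes at times $0$ and $T$ and, as for the harmonic map heat flow (\cite{ES}),
$$
\SE'=-(\tau,\p_te)=\nu\|\tau\|^2-(\tau,f)+(\tau,dw(u)).
$$
Put $I=\nu\int_0^T|(\tau,dw(u))|\,dt$. Integrating from $t$ to $T$ and using $2\nu|(\tau,f)|\le\nu^2\|\tau\|^2+\|f\|^2$ gives
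\begin{equation}\label{dir}
2\nu\SE(t)+\nu^2\int_t^T\|\tau\|^2\,ds\le F+2I,\qquad\hbox{hence}\qquad\nu^2\int_0^T\|\tau\|^2\,ds\le F+2I .
\end{equation}
Since $(w,dw(u))=0$ and $w_0=0$, we have $\|w_t\|\le\int_0^t\|f-\nu\tau\|\,ds$. Since $\Delta\iota$ is normal, $|(\Delta\iota,w)|\le C\|w\|^2$. Therefore
\begin{equation}\label{wq}
\|w_t\|^2\le4t(F+I),\qquad\nu\int_Mq_t\,dx\le C(1+\nu t)(F+I).
\end{equation}

Assume (A). An integration by parts, $\dv u=0$, \eqref{point} and \eqref{EM} yield
$$
(\tau,de(u))=(\Delta e,de(u))=-(e^*\bg-\bg,\Def u)=(\square u,v)+O\Big(\|u\|_{C^1}\int_Mq\,dx\Big).
$$
By \eqref{point} the same expansion holds for $(\tau,u)$. The linear terms cancel in the difference $(\tau,dw(u))$, and \eqref{wq} gives $I\le Cc(F+I)$. Under (B), the Cauchy-Schwarz inequality, \eqref{dir} and \eqref{wq} give
$$
I\le(F+2I)^{1/2}\Big(\int_0^T\|u\|_\infty^2\|dw\|^2\,dt\Big)^{1/2}\le C\sqrt c\,(F+I).
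$$
In both cases $I$ is finite, so $I\le F$ if $c$ is small.

We insert \eqref{wq} in \eqref{exp}, and bound the pressure term by \eqref{press} under (A), by $|\dv v|\le Cq$ under (B). This gives $S_u(e)-S_u(\id)\ge(\frac12-Cc)F$. As $\|w_t\|^2\le8TF$, inequality \eqref{gap} follows for small $c$.

A smooth solution satisfies (A) on all short enough intervals, the origin of time being moved to the left end point, and Proposition~\ref{P1} applies. Conversely, let $g_u$ be a minimizer on an interval, and let $X_t$ be smooth, divergence free and zero at both end points. Denote by $\exp(\e X_t)$ the time one flow of $\e X_t$. The derivative of $S_u(\exp(\e X))$ at $\e=0$ is $\int(u,\p_tX+\n_uX+\nu\square X)\,dt$. Its vanishing for all such $X$ is \eqref{NS}.
\end{proof}

\begin{remark}
The theorem does not extend to all $G_V^\infty$-valued semimartingales with the given end points. On the flat torus let $g_u$ be driven by $\sqrt{2\nu}(B^1,\dots,B^n)$, and take $h^\e(t)=\exp\big(\e\chi(t)\sin(B^j_t)\,\p_ju\big)\circ g_u(t)$ with $\chi\in C_c^\infty(0,T)$. It\^o's formula and the invariance of $dx$ give
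$$
\frac d{d\e}\Big|_{\e=0}S(h^\e)=-\sqrt{2\nu}\int_0^Te^{-t/2}\chi(t)\|\p_ju\|^2\,dt .
$$
So $g_u$ is not even critical in this larger class, unless $u$ is constant in space.
\end{remark}

\section{The time of minimality}\label{Section3}

Let $\TT^n=\RR^n/2\pi\ZZ^n$. As usual we consider velocity fields with mean zero, a condition which is preserved by \eqref{NS}.

\begin{thm}\label{T2}
Let $M=\TT^n$, $n\ge2$, and $\nu>0$.
\begin{itemize}
\item[(i)] Every smooth solution with mean zero such that $T^2\n^2p\le\pi^2/4$ on $[0,T]\times\TT^n$ is minimizing on $[0,T]$.
\item[(ii)] For every $c>\pi^2/4$ there are $T>0$ and a smooth solution with mean zero such that $T^2\n^2p\le c$ on $[0,T]\times\TT^n$, and such that $S_u(e)<S_u(\id)$ for some loops $e$ arbitrarily close to $\id$ in $C^\infty$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (i)]
Lift a loop to $e_t(x)=x+w_t(x)$, with $w$ periodic, $\RR^n$-valued and $w_0=0$. Setting $L=\p_t+u\cdot\n+\nu\Delta$, we have $2S_u(e)=\int_0^T\|u+Lw\|^2dt$. If $\bar w_t$ is the mean of $w_t$, then $u+L(w-\bar w)$ has mean zero, so $2S_u(e)=2S_u(e-\bar w)+\int_0^T\|\p_t\bar w\|^2dt$. We may thus assume $\bar w=0$, and then $w_T=0$. By \eqref{NS},
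\begin{equation}\label{flat}
S_u(e)-S_u(\id)=\int_0^T\Big(\frac12\|Lw\|^2+(\n p,w)\Big)\,dt .
\end{equation}
Let $\beta=\pi/(2T)$. As in \cite{Brenier}, integrating $p(x+w)-p(x)\le\n p\cdot w+\frac12\beta^2|w|^2$ gives $(\n p,w)\ge-\frac12\beta^2\|w\|^2$. The function $\alpha(t)=\beta\tan\beta t$ satisfies $\alpha'=\beta^2+\alpha^2$, and $\alpha\|w\|^2$ tends to $0$ at both end points. Also $\frac d{dt}\|w\|^2=2(w,Lw)+2\nu\|\n w\|^2$. Integrating the derivative of $\alpha\|w\|^2$ we get
$$
\int_0^T\big(\|Lw\|^2-\beta^2\|w\|^2\big)\,dt=\int_0^T\big(\|Lw+\alpha w\|^2+2\nu\alpha\|\n w\|^2\big)\,dt ,
$$
which is positive unless $w=0$.
\end{proof}

If $w$ is smooth, divergence free and vanishes at times $0$ and $T$, then $\exp(\e w)=\id+\e w+\frac12\e^2w\cdot\n w+O(\e^3)$, and \eqref{flat} gives the second variation:
\begin{equation}\label{Q}
\begin{split}
S_u(\exp(\e w))-S_u(\id)&=\frac{\e^2}2Q_u(w)+O(\e^3),\\
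Q_u(w)&=\int_0^T\!\!\int\big(|Lw|^2-\n^2p(w,w)\big)\,dx\,dt .
\end{split}
\end{equation}
This formula also holds for $\nu=0$, and on $\RR^n$ when $w$ has compact support and the two integrands are subtracted before integrating. Part (ii) will be deduced from it in Section~\ref{Section4}.

The constant $\pi^2/4$ persists in the curved case, in the following sense.

\begin{prop}\label{P2}
There is $C_0=C_0(M)$ with the following property. Let $(u,p)$ be a smooth solution on $[0,T]\times M$ with $\n^2p\le K\bg$, $K>0$, and let $\Lambda=C_0(\sup|u|+\nu)$. If
\begin{equation}\label{arctan}
T\sqrt K+\arctan\big(2\Lambda/\sqrt K\big)<\pi/2 ,
\end{equation}
then $S_u(e)>S_u(\id)$ for all nonconstant loops $e$ in a $C^0$ neighbourhood of $\id$.
\end{prop}

\begin{proof}
We return to the notation of Section~\ref{Section2}. Choose $\beta>\sqrt K$ which can replace $\sqrt K$ in \eqref{arctan}. If $C_0$ is large and $\sup|w|$ is small but not zero, \eqref{exp} and \eqref{press} give
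$$
2\big(S_u(e)-S_u(\id)\big)>F-\int_0^T\big((\beta^2+\Lambda^2)\|w\|^2+\nu\Lambda\|dw\|^2\big)\,dt .
$$
In $\tau=\Delta w+\Delta\iota-\tr\II_e(de,de)$ the last two terms are normal at $x$ and at $e(x)$ respectively. So $-(w,\tau)\ge\frac12\|dw\|^2-C\|w\|^2$, and
$$
\frac d{dt}\|w\|^2=2(w,f-\nu\tau)\ge2(w,f)+\nu\|dw\|^2-2\Lambda\|w\|^2 .
$$
The function $\alpha=\beta\tan\big(\beta t+\arctan(2\Lambda/\beta)\big)-\Lambda$ is finite on $[0,T]$, with $\alpha\ge\Lambda$ and $\alpha'=\beta^2+(\alpha+\Lambda)^2$. Therefore
$$
\frac d{dt}\big(\alpha\|w\|^2\big)\ge(\beta^2+\Lambda^2)\|w\|^2+\nu\Lambda\|dw\|^2-\|f\|^2 ,
$$
and we conclude by integrating over $[0,T]$.
\end{proof}

\section{The two-dimensional torus: optimality of the constant}\label{Section4}

The proof of Theorem~\ref{T2}(i) suggests a variation of size $\cos(\pi t/2T)$, but this does not vanish at $t=0$. We shall remove the obstruction with a rapidly decaying shear, which lets the viscosity erase the variation near $t=0$ at almost no cost. This is the enhancement of dissipation by advection (\cite{CKRZ}). The shear has to be placed where it creates no pressure, namely at a hyperbolic point of a suitable Euler flow. We build that flow by inserting, at smaller and smaller scales, waves of the type studied in \cite{Craik}. Successive small scale layers are used to produce Euler singularities in \cite{CMZ}, and, with a one-sided control of the pressure Hessian, in \cite{ABC}. Here finitely many layers suffice.

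We fix $T>0$ and a smooth even function $\zeta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A vector field on $\TT^2$ is \emph{symmetric} if it commutes with the two reflections $x_i\mapsto-x_i$. For a symmetric solution $(V,P)$ of the Euler equation, $V(t,0)=0$ and
\begin{equation}\label{origin}
A(t):=\n V(t,0)=\diag(s,-s),\qquad\n^2P(t,0)=\diag(-\dot s-s^2,\ \dot s-s^2).
\end{equation}
We call $s=s(t)$ the \emph{strain} of $V$, and set $b(t)=\exp\int_0^ts$. The functions $x_1/b$ and $bx_2$ are transported by the linear field $Ax$. We write $\n^\perp=(\p_2,-\p_1)$.

\begin{lemma}\label{L2}
Let $(V,P)$ be a smooth symmetric Euler solution on $[0,T]\times\TT^2$ and $\mu\in\{0,1\}$. Let $\psi,\varpi$ be smooth functions of $t$ with values in the Schwartz space of $\RR^2$, and
$$
U=\n^\perp\psi,\qquad\SR=\p_tU+(Ax+U)\cdot\n U+AU+\n\varpi-\mu\Delta U .
$$
Assume that $\|\n V\|_\infty+\|\n U\|_{C^3}\le\Gamma$ and $\|\SR\|_{H^3}\le\e$ for all $t$, with $0<\e\le\e_0(\Gamma,T)$. Then for all small $r>0$ there is a smooth solution $(u,p)$ with mean zero and viscosity $\mu r^2$ such that the three quantities
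$$
r^{-1}(u-V)-U(\cdot/r),\quad\n u-\n V-(\n U)(\cdot/r),\quad\n^2p-\n^2P-(\n^2\varpi)(\cdot/r)
$$
are bounded by $C(\Gamma,T)\e$ on $[0,T]\times[-\pi,\pi]^2$. It is symmetric if $\psi$ is odd in each variable.
\end{lemma}

\begin{proof}
Let $(V_r,P_r)$ be the solution with viscosity $\mu r^2$ and datum $V(0)$. It is symmetric, and differs from $(V,P)$ by $O(r^2)$ in every $C^k$. On the large torus $r^{-1}\TT^2$ put
$$
\tilde u=r^{-1}V_r(t,rx)+\n^\perp\big(\zeta(r|x|)\psi\big),\qquad\tilde p=r^{-2}P_r(t,rx)+\zeta(r|x|)\varpi .
$$
The field $r^{-1}V_r(t,rx)$ is a solution with viscosity $\mu$. It grows at most linearly, has bounded derivatives, uniformly in $r$, and tends to $Ax$ in $C^\infty_{\rm loc}$. So for small $r$ we have $\|\n\tilde u\|_{C^3}\le C\Gamma$, and $(\tilde u,\tilde p)$ solves the equation with viscosity $\mu$ up to a force $\tilde\SR$ with $\|\tilde\SR\|_{H^3}\le2\e$. Let $(\tilde u+d,\tilde p+\chi)$ be the exact solution with datum $\tilde u(0)$, which is global in dimension two. The $H^3$ energy estimate and the equation for the pressure are
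\begin{gather*}
\frac d{dt}\|d\|_{H^3}\le C\big(\Gamma+\|d\|_{H^3}\big)\|d\|_{H^3}+2\e,\\
-\Delta\chi=2\tr(\n\tilde u\,\n d)+\tr\big((\n d)^2\big)+\dv\tilde\SR .
\end{gather*}
The Sobolev constants are uniform in $r\le1$, and $\|\n^2\chi\|_{H^2}=\|\Delta\chi\|_{H^2}$. Hence $\|d\|_{H^3}+\|\n^2\chi\|_{H^2}\le C(\Gamma,T)\e$. We use $H^2\subset L^\infty$ and scale back to $\TT^2$. The symmetry follows from uniqueness.
\end{proof}

\begin{lemma}\label{L3}
Let $\vartheta:[0,T]\to(0,\pi/2)$ be smooth with $|\dot\vartheta|\le1$, and let $\eta>0$. There is a smooth symmetric Euler solution on $[0,T]\times\TT^2$ such that $\n^2P\le1+\eta$ everywhere, and whose strain satisfies $\|s-\tan\vartheta\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
We first describe one step. Let $(V,P)$ be a symmetric solution with strain $s$, let $a\in C_c^\infty((0,\infty)^2)$, and
$$
\psi(t,x)=\int a(\xi)\,\frac{\sin(\xi_1x_1/b)\,\sin(\xi_2bx_2)}{b^{-2}\xi_1^2+b^2\xi_2^2}\,d\xi,\qquad U=\n^\perp\psi .
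$$
The vorticity $-\Delta\psi$ is transported by $Ax$. Therefore
\begin{equation}\label{lin}
\p_tU+Ax\cdot\n U+AU+\n\varpi=0
\end{equation}
for a function $\varpi$ which, like $\psi$, has its Fourier transform in $C_c^\infty(\RR^2\setminus\{0\})$. Moreover
$$
\p_1U_1(t,0)=\Phi_a(\log b(t)),\qquad\Phi_a(y)=\int\frac{a(\xi)\,d\xi}{2\cosh\big(2y-\log(\xi_1/\xi_2)\big)} .
$$
The $\Phi_a$ include all convolutions of $1/\cosh(2y)$ with functions in $C_c^\infty(\RR)$. As the Fourier transform of this kernel has no zero, they are dense in $H^2(\RR)$. In particular they approximate any smooth compactly supported function in $C^1(\RR)$.

Apply Lemma~\ref{L2} with $\mu=0$ to $(h\psi,h\varpi)$, for small $h>0$. Here $\SR=h^2U\cdot\n U$. We get a symmetric Euler solution $(V',P')$ whose strain satisfies
\begin{equation}\label{step1}
s'=s+h\Phi_a(\log b)+O(h^2)\quad\hbox{in }C^1([0,T]).
\end{equation}
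Indeed the estimate on $\n V'$ gives this in $C^0$. The time derivative follows from the estimate on $\n^2P'$, from \eqref{origin}, and from the identity $\frac d{dt}\Phi_a(\log b)+2s\Phi_a(\log b)+\p_1^2\varpi(t,0)=0$, obtained by differentiating \eqref{lin} at the origin.

Let $K$ be the maximum over $[0,T]\times\TT^2$ of the eigenvalues of $\n^2P$, let $\Gamma=\sup|\n V|$, and let $K',\Gamma'$ be the same quantities for $V'$. Outside a large ball, $|\n U|+|\n^2\varpi|\le h$. For $x/r$ inside this ball and $r$ small, $\n V$ and $\n^2P$ are within $h^2$ of their values \eqref{origin} at the origin. Hence, with $k(s)=\max_t(|\dot s|-s^2)$,
\begin{equation}\label{step2}
\begin{split}
K'&\le\max\big(K,\ k(s)+Ch\big)+Ch^2,\\
\Gamma'&\le\max\big(\Gamma,\ \|s\|_\infty+Ch\big)+Ch^2 .
\end{split}
\end{equation}
The constants in \eqref{step1} and \eqref{step2}, and the admissible range of $h$, depend only on $a$, $T$ and an upper bound for $\Gamma$. The higher derivatives of $V$ affect only the choice of $r$.

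We now follow the path $s_\rho=\tan\big((1-\rho)\pi/4+\rho\vartheta\big)$, $0\le\rho\le1$, along which $s_\rho>0$ and $k(s_\rho)\le1$. Since $t\mapsto\int_0^ts_\rho$ has positive derivative, there is a smooth compactly supported function $\Phi(\rho,y)$ such that
\begin{equation}\label{ODE}
\p_\rho s_\rho(t)=\Phi\Big(\rho,\int_0^ts_\rho\Big).
\end{equation}
The right hand side is a Lipschitz function of $s_\rho$ on bounded subsets of $C^1([0,T])$. Given $\e>0$, choose a finite family of functions $a$ such that each $\Phi(\rho,\cdot)$ is within $\e$ of some $\Phi_a$ in $C^1(\RR)$. Start from the steady flow
$$
V^0=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),\qquad P^0=\tfrac14(\cos2x_1+\cos2x_2),
$$
which has strain $s_0=1$ and $K_0=\Gamma_0=1$. Perform $1/h$ steps, $1/h$ being an integer, and use at step $j$ the function $a$ attached to $\rho=jh$. Call $s^j$, $K_j$, $\Gamma_j$ the resulting quantities.

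As long as $\|s^j-s_{jh}\|_{C^1}\le1$ and $\Gamma_j\le\max_\rho\|s_\rho\|_\infty+3$, \eqref{step1} is the explicit Euler scheme for \eqref{ODE}, with an error at most $C\e h+C_\e h^2$ per step. Here $C$ does not depend on $\e$. The discrete Gronwall lemma and \eqref{step2} give
$$
\|s^j-s_{jh}\|_{C^1}\le C\e+C_\e h,\qquad K_j\le1+C\e+C_\e h,
$$
and $\Gamma_j\le\max_\rho\|s_\rho\|_\infty+1+C_\e h$. Choosing $\e$ and then $h$ small, the two conditions persist up to $j=1/h$, and the last solution has the required properties.
\end{proof}

For $a\in\RR$ and $N>0$, consider on $\RR^2$
\begin{equation}\label{model}
u^*=Ax+(\Theta,0),\qquad\Theta=\frac ab\exp\Big(-N^2\int_0^tb^2\Big)\sin(Nbx_2).
\end{equation}
We have $\p_t\Theta-sx_2\p_2\Theta+s\Theta=\p_2^2\Theta$. So $u^*$ solves the Navier-Stokes equation with viscosity $1$, and its pressure has the Hessian \eqref{origin} everywhere, whatever $a$ and $N$.

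\begin{lemma}\label{L4}
If $s(0)\int_0^Tb^{-2}dt>1$, there are $a$, $N$ and a smooth compactly supported divergence free field $w$ on $[0,T]\times\RR^2$, vanishing at times $0$ and $T$, such that $Q_{u^*}(w)<0$.
\end{lemma}

\begin{proof}
Let $J=\int_0^Tb^{-2}$ and $\phi(t)=b(t)\int_t^Tb^{-2}$. Then $\phi(T)=0$ and
$$
\int_0^T\big(\dot\phi^2+(\dot s+s^2)\phi^2\big)\,dt=\int_0^T(\dot\phi-s\phi)^2\,dt-s(0)\phi(0)^2=J-s(0)J^2<0 .
$$
Fix $\delta>0$ such that the integral on the left is still negative over $[\delta,T]$, and modify $\phi$ smoothly on $[0,\delta]$ so that $\phi(0)=0$.

For parameters $\lambda,N,\e>0$ put
$$
\theta(t)=N^2\int_\delta^tb^2,\qquad\gamma(t)=\lambda N^2b(\delta)^4b(t)^{-2}e^{-\theta(t)},\qquad a=\gamma(0)/\e .
$$
In the variables $z_1=\e x_1/b$, $z_2=Nbx_2$, the operator $L$ of $u^*$ becomes
$$
L=L_0+\e^2b^{-2}\p_{z_1}^2,\qquad L_0=\p_t+\gamma\sin z_2\,\p_{z_1}+N^2b^2\p_{z_2}^2 .
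$$
Let $m(t,y)$ be the $2\pi$-periodic solution of the backward equation
$$
\p_tm+i\gamma\sin y\;m+N^2b^2\p_y^2m=0,\qquad m(T,\cdot)=1,
$$
and let $\mathsf M(t)$ be the mean of $|m(t,\cdot)|^2$. The energy identity shows that $\mathsf M$ is nondecreasing, so $\mathsf M\le1$. Note that $\gamma\,dt=\lambda(b(\delta)/b)^4e^{-\theta}d\theta$. By the Feynman-Kac formula, as $N\to\infty$, $m(t,\cdot)\to1$ for $t>\delta$, and
$$
m(\delta,y)\to\EE\big[e^{i\lambda Z_y}\big],\qquad Z_y=\int_0^\infty e^{-\theta}\sin(y+\sqrt2B_\theta)\,d\theta ,
$$
with $B$ a real Brownian motion. The Malliavin derivative of $Z_y$ is $\sqrt2\int_\cdot^\infty e^{-\theta}\cos(y+\sqrt2B_\theta)\,d\theta$. It is a.s.\ nonzero, so $Z_y$ has a density by the Bouleau-Hirsch criterion (\cite{Nualart}, Section~2.1). Hence $\EE[e^{i\lambda Z_y}]\to0$ as $\lambda\to\infty$. Thus $\mathsf M$ tends in $L^1(0,T)$ to the indicator function of $(\delta,T)$ when $N\to\infty$ and then $\lambda\to\infty$. We fix $\lambda$ and $N$ such that
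\begin{equation}\label{neg}
\int_0^T\big(\dot\phi^2+(\dot s+s^2)\phi^2\big)\,\mathsf M\,dt<0 .
\end{equation}

For scalar functions set $Q_0(W)=\iint\big(|L_0W|^2+(\dot s+s^2)W^2\big)\,dz\,dt$. The periodic function $W=\phi\,{\rm Re}\big(m(t,z_2)e^{iz_1}\big)$ satisfies $L_0W=\dot\phi\,{\rm Re}(me^{iz_1})$. So the mean in $z$ of the integrand of $Q_0(W)$ is half the integrand of \eqref{neg}. Since $L_0(\zeta(|z|/\ell)W)=\zeta(|z|/\ell)L_0W+O(1/\ell)$, we get $Q_0(\zeta(|z|/\ell)W)<0$ for large $\ell$. Subtract from this function its translate in $z_2$ by a large multiple of $2\pi$. This doubles $Q_0$, and the result is of the form $\p_{z_2}\Psi$ with $\Psi$ compactly supported. Finally let
$$
w=\n_x^\perp\Big(\frac\Psi{Nb}\Big)=\Big(\p_{z_2}\Psi,\ -\frac\e{Nb^2}\p_{z_1}\Psi\Big).
$$
As $dz=\e N\,dx$, we have $\e NQ_{u^*}(w)\to Q_0(\p_{z_2}\Psi)<0$ when $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
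Choose $T>\pi/2$ with $T^2<c$, then $t_0>0$ so small that $T-\pi/2+t_0>\tan t_0$. For $s=\tan\vartheta$ with $\vartheta(t)=(\pi/2-t_0-t)_+$, we have $b=\sin(t+t_0)/\sin t_0$ until time $\pi/2-t_0$, and $b$ is constant afterwards. So
$$
s(0)\int_0^Tb^{-2}\,dt=\cos^2t_0+\sin t_0\cos t_0\,(T-\pi/2+t_0)>1 .
$$
This inequality is stable under uniform perturbations of $s$, and $\vartheta$ is a uniform limit of smooth positive $1$-Lipschitz functions. Lemma~\ref{L3} therefore provides a symmetric Euler solution $(V,P)$ with $T^2\n^2P<c$ on $[0,T]\times\TT^2$, whose strain satisfies the hypothesis of Lemma~\ref{L4}. Fix $u^*$ and $w$ as in that lemma.

It remains to localize the shear. Let $\Xi_\ell(t,x_2)$ solve
$$
\p_t\Xi_\ell-sx_2\p_2\Xi_\ell+2s\Xi_\ell=\p_2^2\Xi_\ell,\qquad\Xi_\ell(0,x_2)=-\frac aN\,\zeta(x_2/\ell)\cos Nx_2 .
$$
In the variables $(\int_0^tb^2,\,bx_2)$ the function $b^2\Xi_\ell$ solves the heat equation. So $\Xi_\ell$ is a Schwartz function of $x_2$, and $\p_2\Xi_\ell\to\Theta$ locally uniformly as $\ell\to\infty$. Apply Lemma~\ref{L2} with
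$$
\mu=1,\qquad\psi=\zeta\big(x_1/(Rb)\big)\,\Xi_\ell(t,x_2),\qquad\varpi=0 .
$$
For fixed $\ell$, $\|\n U\|_{C^3}$ is bounded independently of $R\ge1$. The field $Ax+(\p_2\Xi_\ell,0)$ is an exact solution with the same pressure as $Ax$, and $x_1/b$ is transported by $Ax$. So every term of $\SR$ which does not cancel carries a factor $1/R$. It is also supported in $|x_1|\le CR$ and rapidly decreasing in $x_2$, whence $\|\SR\|_{H^3}=O(R^{-1/2})$.

Taking $\ell$ large, then $R$ large, then $r$ small, we obtain a solution $(u,p)$ on $\TT^2$ with mean zero and viscosity $r^2$, such that $T^2\n^2p\le c$. On the support of $w$, the functions $r^{-1}u(t,rx)$ and $\n^2p(t,rx)$ are as close as we wish to $u^*$ and to its pressure Hessian. Hence $r^{-2}Q_u(w(\cdot,\cdot/r))$ is close to $Q_{u^*}(w)<0$, and \eqref{Q} gives the loops.

The change $u\mapsto\kappa u(\kappa t,x)$, $T\mapsto T/\kappa$ multiplies the viscosity by $\kappa$ and preserves $T^2\n^2p$ and the sign of $Q_u$. So any $\nu>0$ is reached. For $n>2$, extend $u$ and $w$ independently of the other variables.
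\end{proof}

\section{Weak solutions and the critical regularity}\label{Section5}

Let $H^s_V$ be the space of divergence free vector fields of Sobolev class $H^s$ on $M$. A \emph{Leray-Hopf solution} is a weak solution of \eqref{NS}, weakly continuous in $L^2$ and locally square integrable in time with values in $H^1_V$, such that $\|u(t)\|^2+4\nu\int_0^t\|\Def u\|^2\le\|u_0\|^2$ for all $t$. For their existence see \cite{Taylor}, Chapter~17.

\begin{thm}\label{T3}
Let $M$ have dimension $n\ge2$, and let $\nu>0$, $s\ge0$.
\begin{itemize}
\item[(i)] If $s\ge n/2-1$, for every $u_0\in H^s_V$ there is $T>0$ such that every Leray-Hopf solution with datum $u_0$ is minimizing on $[0,T]$. In particular every Leray-Hopf solution on a surface is minimizing for a short time.
\item[(ii)] If $s<n/2-1$, there is a dense $G_\delta$ subset of $H^s_V$ such that, for every Leray-Hopf solution $u$ with datum in this subset and every $T>0$, some loop on $[0,T]$ satisfies $S_u(e)<S_u(\id)$.
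\end{itemize}
\end{thm}

We use the classical relative energy inequality (\cite{Serrin}). Let $u$ be a Leray-Hopf solution. Let $\tilde u$ be smooth, divergence free, and solve \eqref{NS} up to a force $\SR$. Then $d=u-\tilde u$ satisfies
\begin{equation}\label{rel}
\frac12\|d(t)\|^2+2\nu\int_0^t\|\Def d\|^2\le\frac12\|d(0)\|^2-\int_0^t\big((\n_d\tilde u,d)+(\SR,d)\big).
\end{equation}

\begin{proof}[Proof of (i)]
We run the Fujita-Kato scheme (\cite{FK}) in a norm which yields condition (B). Constants may depend on $\nu$, and $T\le1$. Let $\PP$ be the Leray projection. The operator $\mathsf A=-\PP\square$ is nonnegative and self-adjoint on $H^0_V$. It differs from the Hodge Laplacian by an operator of order zero, so the powers of $1+\mathsf A$ define the Sobolev norms. Write $\|\cdot\|_\pm$ for the norms of $H^{n/2\pm1/4}$, and
$$
a_-(t)=t^{3/8}\|u(t)\|_-,\qquad a_+(t)=t^{5/8}\|u(t)\|_+ .
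$$
Let $Y=L^\infty(0,T)\cap L^2((0,T),dt/t)$. For $u=e^{-\nu t\mathsf A}u_0$ with $u_0\in H_V^{n/2-1}$, the spectral theorem and dominated convergence show that $\|a_\pm\|_Y\to0$ as $T\to0$.

By the Sobolev product rule, $\|u\otimes u\|_{H^{n/2-1/2}}\le C\|u\|_-^2$. With the smoothing property of the semigroup, we get for $\alpha\in\{-1,-\frac14,\frac14\}$
\begin{multline*}
t^{\frac{1+\alpha}2}\Big\|\int_0^te^{-\nu(t-t')\mathsf A}\,\PP\dv(u\otimes u)\,dt'\Big\|_{H^{n/2+\alpha}}\\
\le C\int_0^1(1-\theta)^{-\frac34-\frac\alpha2}\,\theta^{-\frac34}\,a_-(\theta t)^2\,d\theta .
\end{multline*}
By Minkowski's inequality the right hand side has norm at most $C\|a_-\|_Y^2$ in $Y$. The corresponding bilinear estimate is proved in the same way. For small $T$ the contraction principle gives a mild solution $\tilde u$ with $a_\pm\in Y$. It is continuous in $H^{n/2-1}$ and, by parabolic regularity, smooth for $t>0$.

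Agmon's interpolation inequality gives $\|\tilde u\|_\infty^2\le C\|\tilde u\|_-\|\tilde u\|_+=Ca_-a_+/t$, which is integrable on $(0,T)$. The pressure is
$$
p=-\Delta^{-1}\dv\dv(\tilde u\otimes\tilde u)+2\nu\Delta^{-1}\dv(\Ric^\sharp\tilde u).
$$
The second term is bounded by $C\|\tilde u\|_\infty$. By Agmon's inequality and the estimate $\|\tilde u\otimes\tilde u\|_+\le C\|\tilde u\|_\infty\|\tilde u\|_+$, the first is bounded by
$$
C\|\tilde u\otimes\tilde u\|_{H^{n/2-1/2}}^{1/3}\|\tilde u\otimes\tilde u\|_+^{2/3}\le C\|\tilde u\|_-\|\tilde u\|_+ .
$$
So the integrand in (B) is integrable, and (B) holds after decreasing $T$.

Finally let $u$ be a Leray-Hopf solution with datum $u_0$. We have $|(\n_d\tilde u,d)|\le\|\tilde u\|_\infty\|d\|\|\n d\|$, and $\tilde u$ belongs to $C([0,T],L^2)\cap L^2([0,T],L^\infty)$. Hence \eqref{rel} extends to $\tilde u$, with $\SR=0$. The inequalities of Korn and Gronwall then give $u=\tilde u$ on $[0,T]$, and Theorem~\ref{T1} applies.
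\end{proof}

\begin{proof}[Proof of (ii)]
Here $n\ge3$. We add to the datum a small and fast vortex, which passes a conjugate point almost immediately. That Euler flows in dimension at least three can be shortened by localized variations goes back to \cite{Shnirelman} and \cite{Preston}; we need only an explicit case.

Write $x=(x',x'')\in\RR^n$, with $x'=(x_1+ix_2,x_3+ix_4,\dots)\in\CC^{\lfloor n/2\rfloor}$ and $x''$ of dimension $0$ or $1$. The rotation $Jx=(ix',0)$ solves the Euler equation with pressure $|x'|^2/2$. Let $\xi_t=e^{tJ}\p_3$, which is orthogonal to $\p_1$. Choose a nonzero smooth radial function $\chi$ with compact support in the unit ball $\mathbb B$, and $\phi\in C_c^\infty(0,2\pi)$ with $\int\dot\phi^2<\int\phi^2$. Set
$$
\psi=\chi\sin(k\,\xi_t\cdot x),\qquad w=\frac\phi k\big((\xi_t\cdot\n\psi)\,\p_1-(\p_1\psi)\,\xi_t\big).
$$
Then $\dv w=0$, and $w=\phi\chi\cos(k\,\xi_t\cdot x)\,\p_1+O(1/k)$. Both $\chi$ and $\xi_t\cdot x$ are transported by $Jx$, so this expansion can be differentiated by $\p_t+Jx\cdot\n$. Thus, for $\nu=0$, $Q(w)\to\frac12\int(\dot\phi^2-\phi^2)\int\chi^2<0$ as $k\to\infty$. By \eqref{Q} there is a volume preserving loop $\hat e$, equal to the identity outside a compact subset of $(0,2\pi)\times\mathbb B$, such that
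\begin{equation}\label{short}
\int_0^{2\pi}\!\!\int_{\mathbb B}\big(|\p_t\hat e+d\hat e(Jx)|^2-|Jx|^2\big)\,dx\,dt<0 .
\end{equation}
With $\zeta$ as in Section~\ref{Section4} and $0<\e<1$, put
$$
U=\zeta(|x'|)\,\zeta(\e|x''|)\,Jx,\qquad P=-\zeta(\e|x''|)^2\int_{|x'|}^\infty\rho\,\zeta(\rho)^2\,d\rho .
$$
The field $U$ is divergence free, compactly supported and equal to $Jx$ on $\mathbb B$. Only the derivative of $P$ in $x''$ survives in $U\cdot\n U+\n P$. Therefore
$$
\|\n U\|_\infty\le C,\qquad\|U\cdot\n U+\n P\|_{L^2}\le C\sqrt\e ,
$$
with $C$ independent of $\e$.

Take local coordinates on $M$ in which the volume is Lebesgue measure and $\bg(0)$ is Euclidean. Fix $0<\gamma<n/2-1-s$, and for small $r$ let
$$
\Lambda=r^{-1-\gamma},\qquad U_r(x)=\Lambda U(x/r),\qquad T_r=2\pi r/\Lambda .
$$
Then $U_r$ is divergence free on $M$, and $\|U_r\|_{H^s}\le C_\e\Lambda r^{n/2-s}\to0$ as $r\to0$. Let $\bar u_0$ be any smooth divergence free field and $(\bar u,\bar p)$ the local smooth solution starting from it. On $[0,T_r]$ the field $\tilde u=\bar u+U_r$, with the pressure $\bar p+\Lambda^2P(x/r)$, solves \eqref{NS} up to a force $\SR$. Compared with $\Lambda^2/r$, the contributions to $\SR$ of the metric, of $\bar u$ and of the viscosity are $O(r)$, $O(1/\Lambda)$ and $O(r^\gamma)$, and they are supported in a ball of radius $C_\e r$. So, for $r$ small depending on $\e$ and $\bar u_0$,
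$$
\int_0^{T_r}\|\n\tilde u\|_\infty\,dt\le C,\qquad\int_0^{T_r}\|\SR\|\,dt\le C\sqrt\e\,\Lambda r^{n/2}.
$$
Let $u$ be any Leray-Hopf solution such that
\begin{equation}\label{ball}
\|u_0-\bar u_0-U_r\|<\sqrt\e\,\Lambda r^{n/2}.
\end{equation}
By \eqref{rel} and Gronwall's lemma, $\hat u(t,x)=\Lambda^{-1}u(rt/\Lambda,rx)$ satisfies
$$
\sup_{t\le2\pi}\|\hat u(t)-Jx\|_{L^2(\mathbb B)}\le C\sqrt\e .
$$
Consider the loop $e_t(x)=r\,\hat e_{\Lambda t/r}(x/r)$, extended by the identity. We have $\nu\tau(e)=O(1/r)=o(\Lambda)$, and the rescaled metrics tend to the Euclidean one. So $2(S_u(e)-S_u(\id))/(\Lambda r^{n+1})$ differs from the integral in \eqref{short} by at most $C\sqrt\e+o(1)$. We fix $\e$ so small that this quantity is negative for all small $r$.

Let $\mathscr O_j$ be the union of the open subsets \eqref{ball} of $H^s_V$, over all smooth $\bar u_0$ and all sufficiently small $r$ with $T_r<1/j$. It is open, and it is dense because $U_r\to0$ in $H^s$. By Baire's theorem $\bigcap_j\mathscr O_j$ is a dense $G_\delta$. It has the required property, since a loop on $[0,T_r]$ as above extends by the identity to any longer interval.
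\end{proof}

\end{document}
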